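\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypspace}[theorem]{Assumptions on the spaces}
\newtheorem{hypoperator}[theorem]{Assumptions on the operator}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Var}{Var}
\newcommand{\U}{\mathcal{U}}

\title[Error bounds for invariant densities]{A short proof of the error bounds
for invariant densities and of the coarse-fine estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

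\begin{abstract}
Galatolo, Monge, Nisoli and Poloni certify a computed invariant density by an
a posteriori error bound. They show that this bound tends to zero, and that the
mixing rates it requires can be obtained from a coarser grid. We derive the
three statements from one observation: their corrected discretization is the
transfer operator followed by a single integral-preserving projection. Each
proof then consists in solving a one-step linear relation, and no spectral
stability theorem is needed.

The original argument applies bounds on matrix powers to functions outside the
finite element space. Whenever this is legitimate we recover the original
constants. In general one constant has to be doubled, and an example in
dimension four shows that the factor $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The long-term statistics of a chaotic system are governed by its physical
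invariant measure, which is seldom known in closed form. When this measure has a
density, the density is a fixed point $u$ of the transfer operator $L$, and one
approximates it by an almost fixed vector $u_h$ of a matrix $Q_h$. Such a
computation becomes a proof once it comes with an explicit bound on
$\norm{u-u_h}$.

\medskip
\noindent\textbf{A posteriori estimates and their known proofs.}
Galatolo and Nisoli \cite{GaNi} bounded this error in terms of the norms $C_k$
of the powers of $Q_h$ on vectors of zero average, which a computer can
estimate. The idea of obtaining such norms from a coarse grid comes from
\cite{GNS,GMN}; see \cite{PLN} for a recent application. Galatolo, Monge, Nisoli
and Poloni \cite{GMNP} turned both ideas into an axiomatic theory, whose main
result has three parts.
\begin{enumerate}
\item[(I)] If $\norm{Q_hu_h-u_h}\le\varepsilon$, then
$\norm{u-u_h}\le(\sum_k C_k)\,(2Kh(1+\norm{L})\norm{u}_s+\varepsilon)$
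\cite[Theorem~3.4]{GMNP}.
\item[(II)] For a mixing system this bound can be made arbitrarily small
\cite[Theorem~3.11]{GMNP}.
\item[(III)] The numbers $C_k$ control the powers of any finer discretization
\cite[Theorem~4.5 and Corollary~4.6]{GMNP}.
\end{enumerate}

In \cite{GMNP}, parts (I) and (III) are proved by estimating $Q_h-L$ on the
whole strong space and inserting the estimate in telescopic sums. The shortest
proof of a bound of type (I) that we know is due to L\'irio, Nisoli and Galatolo
\cite[Lemmas~2.11, 4.2 and~4.3]{LNG}, and is written for projections that
preserve the integral. It estimates $Q_h-L$, extends the inverse of $I-Q_h$ to
all functions of zero average, and applies the extension to the equation
satisfied by $u-u_h$. Part (II) has required heavier tools. It is deduced in
\cite{GaNi} from the stability of the spectrum (cf.~\cite{KeLi}), and in
\cite{GMNP} from a theorem of \cite{G} giving a uniform spectral gap for a
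family of operators.

\medskip
\noindent\textbf{Projecting the equation, and the present paper.}
We project the equation $Lu=u$ onto the finite element space. If the projection
$P$ preserves the integral, the result is
\[
(I-Q_h)(Pu-u_h)=PL(u-Pu)+(Q_hu_h-u_h).
\]
This is a matrix equation between vectors of zero average, and inverting the
matrix proves (I). The two preparatory lemmas of \cite{LNG} are not needed. If
$P$ does not preserve the integral, \cite{GMNP} adds a rank-one correction to
the discretized operator. We move this correction into the projection, after
which the same computation applies. Applied to an orbit, it gives (III). For
(II) we let the Lasota--Yorke inequality regularize a vector for $O(\log(1/h))$
steps, and then let $L$ mix it for a fixed number of steps.

The tools are classical. Projecting the equation is the standard way to analyse
projection methods for equations of the second kind \cite[Chapter~3]{At}, and a
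similar splitting underlies \cite[Lemma~4.2]{LNG}. The formula for the corrected
projection occurs in one of the axioms of \cite[Definition~2.7]{GMNP}.
Regularization and finite-time comparison are combined in \cite{GNS,G} to obtain
contraction in the strong norm; here they give contraction in the weak norm
directly. No result from these works is used in our proofs.

\medskip
\noindent\textbf{The exact form of the statements.}
In \cite{GMNP} the bounds $C_k$ are assumed only on the finite element space,
but the proofs apply them to functions, such as $u-u_h$, that lie outside it.
This is harmless when $P$ preserves the integral. Under the axioms alone,
however, Theorems~3.4 and~4.5 of \cite{GMNP} are false as printed. We therefore
prove (I) and (III) at the same time in two forms: with the printed constants,
under the hypothesis that the original proofs use; and under the printed
hypotheses, with one constant doubled, which is optimal. We also obtain (I)
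exactly as printed for both schemes of \cite{GMNP}, including the piecewise
linear one, to which the original proof does not apply. Part (II) is proved
under weaker hypotheses than in \cite{GMNP}.

\medskip
\noindent\textbf{Structure of the paper and main results.}
Section~\ref{sec:setting} recalls the axioms and introduces the corrected
projection. Parts (I) and (II) are Theorems~\ref{th:fixed} and~\ref{th:small} in
Section~\ref{sec:fixed}. Part (III) is Theorem~\ref{th:cf} and
Corollary~\ref{cor:cf} in Section~\ref{sec:cf}. Section~\ref{sec:schemes}
specializes the bounds to the two schemes, Section~\ref{sec:example} contains
the counterexample, and Section~\ref{sec:final} comments on the hypotheses.

\begin{notation}
We write $I$ for the identity operator and $1$ for the constant function. All
operator norms are taken with respect to the weak norm $\norm{\cdot}$.
Statements of \cite{GMNP} are quoted and numbered as in the arXiv text.
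\end{notation}

\section{The abstract setting}\label{sec:setting}

The following assumptions are those of \cite[Section~2]{GMNP}. All constants are
nonnegative, and $X$ is a compact manifold, possibly with boundary, with its
normalized Lebesgue measure.

\begin{hypspace}\label{ass:space}
We are given a Banach space $(\U_w,\norm{\cdot})$ of real or complex functions
on $X$, and a subspace $\U_s\ni1$ with a seminorm $\norm{\cdot}_s$. With the
norm $\norm{\cdot}_s+\norm{\cdot}$, the space $\U_s$ is complete and compactly
embedded in $\U_w$. We are also given a linear functional $i$ on $\U_s$, which
in applications is the integral. We assume that
\[
\norm{1}=i(1)=1,\qquad \norm{1}_s=0,\qquad \abs{i(f)}\le\norm{f},
\]
and that $\norm{f}_{L^1}\le\norm{f}\le S_1\norm{f}_s+S_2\norm{f}_{L^1}$.
\end{hypspace}

\begin{hypoperator}\label{ass:op}
The linear operator $L:\U_s\to\U_s$ preserves $i$, that is, $i(Lf)=i(f)$. There
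are constants $A<1$, $B$ and $W$ such that
\[
\norm{Lf}_{L^1}\le\norm{f}_{L^1},\qquad
\norm{Lf}_s\le A\norm{f}_s+B\norm{f}_{L^1},\qquad
\norm{L^k}\le W\quad(k\ge0).
\]
\end{hypoperator}

\begin{definition}\label{def:disc}
A \textbf{compatible discretization} of size $h=1/n$ is a linear projection
$P=P_h$ of $\U_s$ onto an $n$-dimensional subspace $\U_h$ such that
\begin{enumerate}
\item $\norm{Pf}\le\norm{f}$ and $\norm{Pf}_s\le\norm{f}_s$;
\item\label{it:approx} $\norm{f-Pf}\le Kh\norm{f}_s$;
\item\label{it:E} both $Pf$ and $Pf+i(f-Pf)1$ have $L^1$ norm at most
$\norm{f}_{L^1}+Eh\norm{f}_s$;
\item\label{it:inverse} $\norm{f}_s\le Mh^{-\alpha}\norm{f}$ for $f\in\U_h$.
\end{enumerate}
The \textbf{$i$-preserving discretized operator} $Q=Q_h$ is given by
\[
Qf=PLPf+\bigl(i(f)-i(PLPf)\bigr)1,\qquad f\in\U_s .
\]
For a subspace $V\subseteq\U_s$ we write $V^0=\{f\in V\mid i(f)=0\}$.
\end{definition}

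By \eqref{it:approx} we have $P1=1$, so $Q$ maps $\U_s^0$ into $\U_h^0$. Let
$Nf=f-i(f)1$ be the operator that removes the average. Then $\norm{N}\le2$ and
$NP1=0$.

\begin{definition}
The \textbf{corrected projection} $\Pi$, its error $D$, and the centred operator
$G$ are
\[
\Pi f=NPf+i(f)1=Pf+i(f-Pf)1,\qquad D=I-\Pi=N(I-P),\qquad G=NPL.
\]
\end{definition}

Thus $\Pi$ preserves $i$ and takes values in $\U_h$, while $G$ takes values in
$\U_h^0$. Since constants have zero seminorm,
\begin{equation}\label{eq:Pi}
\norm{\Pi f}_s\le\norm{f}_s,\qquad \norm{Df}\le2Kh\norm{f}_s .
\end{equation}
The definitions read $Qf=GPf+i(f)1$ and $\Pi Lf=Gf+i(f)1$. Hence
\begin{equation}\label{eq:Q}
Q=\Pi L\ \text{ on }\U_h,\qquad\qquad Q=GP\ \text{ and }\ \Pi L=G\ \text{ on }\U_s^0 .
\end{equation}
Splitting $f=\Pi f+Df$, with $\Pi f\in\U_h$ and $Df\in\U_s^0$, we obtain our
basic identity
\begin{equation}\label{eq:key}
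\Pi L=Q\Pi+GD .
\end{equation}

\section{Estimating the error on the fixed point}\label{sec:fixed}

From now on the $C_k$ are numbers such that
\begin{equation}\label{eq:Ck}
\norm{Q^kg}\le C_k\norm{g}\qquad(k\ge0)
\end{equation}
for all $g\in\U_h^0$. We take $C_0\ge1$, which is automatic unless
$\U_h^0=\{0\}$. The next definition lets us state the different forms of the
results together.

\begin{definition}\label{def:Lambda}
Let $F$ be an operator on a space $V$ with $\U_h\subseteq V\subseteq\U_s$. Each
of the following values of $\Lambda$ is called \textbf{admissible} for $F$:
\begin{enumerate}
\item[(a)] $\Lambda=\norm{F}$, if \eqref{eq:Ck} holds for all $g\in V^0$;
\item[(b)] $\Lambda=\norm{L}$, if $\norm{\cdot}$ is the supremum norm and $L$ is
positive, in the sense that $\abs{Lf}\le\norm{f}\,L1$ pointwise;
\item[(c)] $\Lambda=2\norm{F}$, with no further condition.
\end{enumerate}
\end{definition}

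\begin{remark}\label{rem:a}
The condition in (a) is the one used in the proofs of \cite{GMNP}, and
$\Lambda=\norm{F}$ is the constant printed there. The condition holds whenever
$P$ preserves $i$. Indeed, for $g\in\U_s^0$ and $k\ge1$ we then have
$Q^kg=Q^kPg$, with $Pg\in\U_h^0$ and $\norm{Pg}\le\norm{g}$.
\end{remark}

\begin{theorem}\label{th:fixed}
Let $u\in\U_s$ and $u_h\in\U_h$ satisfy $Lu=u$, $\norm{Qu_h-u_h}\le\varepsilon$
and $i(u)=i(u_h)=1$. Suppose that $\sum_kC_k<\infty$, and let $\Lambda$ be
admissible for $L$ on $\U_s$. Then
\begin{equation}\label{eq:fixed}
\norm{u-u_h}\le\Bigl(\sum_{k=0}^\infty C_k\Bigr)
\bigl(2Kh(1+\Lambda)\norm{u}_s+\varepsilon\bigr).
\end{equation}
\end{theorem}

The only term of \eqref{eq:key} still to be estimated is $GD$. This is also the
only place where the three cases differ.

\begin{lemma}\label{lem:G}
Let $\Lambda$ be admissible for $F$ on $V$, and suppose that $G=NPF$ on $V$.
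Then, for $f\in V$ and $j\ge0$,
\[
\norm{Gf}\le2\Lambda\norm{f},\qquad
\norm{Q^jGDf}\le2Kh\,(\Lambda C_j+C_{j+1})\norm{f}_s .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\norm{NP}\le2$. For the second let $d=f-Pf\in V$,
so that $Df=Nd\in V^0$ and $\norm{d}\le Kh\norm{f}_s$.

In case (a), $Nd=d+PNd$ and \eqref{eq:Q} give $Q^jGNd=Q^jGd+Q^{j+1}Nd$, whose
norm is at most $2(\Lambda C_j+C_{j+1})\norm{d}$.

In the other cases it suffices to show that $\norm{GNd}\le2\Lambda\norm{d}$,
because $GNd\in\U_h^0$. In case (c) this follows from $GNd=NPFNd$. In case (b),
since $NP1=0$, we have $GNd=NPg$ with $g=Ld+i(d)(\norm{L}1-L1)$, and
\[
\abs{g}\le\norm{d}\,L1+\norm{d}\,(\norm{L}-L1)=\norm{L}\norm{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $r=Qu_h-u_h$. Applying \eqref{eq:key} to $u=Lu$ gives
$(I-Q)(\Pi u-u_h)=GDu+r$. The vectors $\Pi u-u_h$, $GDu$ and $r$ lie in
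$\U_h^0$, where $I-Q$ has inverse $\sum_kQ^k$. Therefore
\begin{equation}\label{eq:exact}
u-u_h=Du+\sum_{k=0}^\infty Q^k(GDu+r).
\end{equation}
By \eqref{eq:Pi} and Lemma~\ref{lem:G} with $F=L$, the norm of the right-hand
side is at most
$2Kh\norm{u}_s\bigl(C_0+\sum_k(\Lambda C_k+C_{k+1})\bigr)+\varepsilon\sum_kC_k$.
This is \eqref{eq:fixed}.
\end{proof}

\subsection{The certified error can be made arbitrarily small}

We now consider a family of compatible discretizations with $h\to0$, whose
constants $K$, $M$, $\alpha$ do not depend on $h$.

\begin{theorem}\label{th:small}
Suppose that $\norm{Q_h^k|_{\U_h^0}}\le W$ for all $k$ and all small $h$, and
that
\[
\norm{L^kg}\le\Phi(k)\,(\norm{g}_s+\norm{g})\quad\text{for } g\in\U_s^0,
\qquad\text{where }\Phi(k)\to0 .
\]
Then for small $h$ one can choose the $C_k$ so that $\sum_kC_k=O(\log(1/h))$.
The right-hand side of \eqref{eq:fixed} is then $O((h+\varepsilon)\log(1/h))$,
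which is arbitrarily small if first $h$ and then $\varepsilon$ are taken small
enough.
\end{theorem}

\begin{proof}
Let $H=1+BW/(1-A)$, and fix $p\ge1$ with $\Phi(p)(H+W)\le\frac14$. Neither
depends on $h$. Let $q=O(\log(1/h))$ be the least positive integer with
$A^qMh^{-\alpha}\le1$.

Take $f\in\U_h^0$ with $\norm{f}\le1$ and put $f_k=Q^kf$, so that
$\norm{f_k}\le W$. By \eqref{eq:Q},
\[
f_{k+1}=\Pi Lf_k=Lf_k-DLf_k .
\]
The first expression gives
$\norm{f_{k+1}}_s\le\norm{Lf_k}_s\le A\norm{f_k}_s+BW$. Since
$\norm{f_0}_s\le Mh^{-\alpha}$, both $\norm{f_k}_s$ and $\norm{Lf_k}_s$ are at
most $H$ for $k\ge q$. The second expression and \eqref{eq:Pi} now give
\[
\norm{f_{q+p}}=\norm[\Big]{L^pf_q-\sum_{j=0}^{p-1}L^{p-1-j}DLf_{q+j}}
\le\frac14+2pWKHh\le\frac12
\]
for small $h$. So $Q^{p+q}$ has norm at most $\frac12$ on $\U_h^0$, and we may
take $C_k=W2^{-\lfloor k/(p+q)\rfloor}$. The sum of these numbers is $2W(p+q)$.
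\end{proof}

\begin{remark}
Theorem~3.11 of \cite{GMNP} assumes that $\Phi$ decays exponentially and that
the operators $PLP$ are Markov and uniformly power bounded. The Markov property
gives $i(PLPf)=i(f)$, so $Q=PLP$, and Theorem~\ref{th:small} applies after
enlarging $W$. Using the same equality with $f-Pf$ in place of $f$ shows that
$P$ preserves $i$. Thus $\Lambda=\norm{L}$ is admissible, and the statement of
\cite{GMNP} is recovered in full.
\end{remark}

\section{Passing from a coarse grid to a fine one}\label{sec:cf}

Let $P_F$ be a second compatible discretization, of size $h_F\le h$, with
$PP_F=P_FP=P$. Let $F$ be the operator $Q_{h_F}$ acting on
$V=\U_{h_F}\supseteq\U_h$. The symbols $Q$, $\Pi$, $D$, $G$, $C_k$ still refer
to the coarse projection $P$. For $f\in V$ the functions $Ff$ and $P_FLf$ differ
by a constant, and $F$ preserves $i$. Therefore
\begin{equation}\label{eq:nested}
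NPF=G\quad\text{and}\quad\Pi F=\Pi L\qquad\text{on }V .
\end{equation}

\begin{theorem}\label{th:cf}
Let $\Lambda$ be admissible for $F=Q_{h_F}$. For $f\in\U_{h_F}^0$ and $m\ge1$,
\begin{equation}\label{eq:cf}
\norm{(Q^m-F^m)f}\le2Kh\sum_{k=0}^{m-1}C_{m-1-k}
\bigl(\Lambda\norm{F^kf}_s+\norm{F^{k+1}f}_s\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $f_k=F^kf$. By \eqref{eq:nested}, \eqref{eq:Q} and \eqref{eq:key} we have
$\Pi f_1=Gf$ and $\Pi f_{k+1}=Q\Pi f_k+GDf_k$. Hence
\begin{equation}\label{eq:orbit}
f_m-Q^{m-1}Gf=Df_m+\sum_{k=1}^{m-1}Q^{m-1-k}GDf_k .
\end{equation}
By \eqref{eq:Pi} and Lemma~\ref{lem:G}, the norm of \eqref{eq:orbit} is at most
\[
2Kh\Bigl(C_0\norm{f_m}_s+\sum_{k=1}^{m-1}(\Lambda C_{m-1-k}+C_{m-k})\norm{f_k}_s\Bigr).
\]
This is the right-hand side of \eqref{eq:cf} without its term
$2KhC_{m-1}\Lambda\norm{f}_s$. That term bounds the remaining difference
$Q^{m-1}Gf-Q^mf=Q^{m-1}G(f-Pf)$.
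\end{proof}

To make the bound computable we use the numbers $R_k$, called $R_{k,h_F,1}$ in
\cite[Corollary~4.2]{GMNP}. With $M$, $\alpha$, $E$ the constants of $P_F$, they
are defined by
\[
R_0=Mh_F^{-\alpha},\quad R'_0=1,\qquad
R_{k+1}=AR_k+BR'_k,\quad R'_{k+1}=R'_k+Eh_FR_{k+1}.
\]

\begin{corollary}\label{cor:cf}
If $h_F<h$ and $\Lambda$ is admissible for $Q_{h_F}$, then for $m\ge1$
\[
\norm{Q_{h_F}^m|_{\U_{h_F}^0}}\le
2Kh\sum_{k=0}^{m-1}C_{m-1-k}\,(\Lambda R_k+R_{k+1}).
\]
\end{corollary}

\begin{proof}
Let $f\in V^0$ with $\norm{f}\le1$, and put $f_k=F^kf$. Applied to $P_F$,
formulas \eqref{eq:Pi}, \eqref{eq:Q} and item \eqref{it:E} of
Definition~\ref{def:disc} give
\begin{gather*}
\norm{f_{k+1}}_s\le\norm{Lf_k}_s\le A\norm{f_k}_s+B\norm{f_k}_{L^1},\\
\norm{f_{k+1}}_{L^1}\le\norm{f_k}_{L^1}+Eh_F\norm{Lf_k}_s .
\end{gather*}
By induction, $\norm{f_k}_s\le R_k$ and $\norm{f_k}_{L^1}\le R'_k$. In view of
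the bound on \eqref{eq:orbit}, it remains to show that
$\norm{Q^{m-1}Gf}\le2KhC_{m-1}\Lambda R_0$. By Lemma~\ref{lem:G} this holds if
$KhR_0\ge1$. Since $\dim V>\dim\U_h$, there is a nonzero $g\in V$ with $Pg=0$,
and indeed $\norm{g}\le Kh\norm{g}_s\le KhR_0\norm{g}$.
\end{proof}

\begin{remark}
In case (a), Theorem~\ref{th:cf} is \cite[Theorem~4.5]{GMNP}, and
Corollary~\ref{cor:cf} is \cite[Corollary~4.6]{GMNP} with its additive term
$C_m$ removed.
\end{remark}

\section{The Ulam and the piecewise linear projections}\label{sec:schemes}

In this section $L$ is the Perron--Frobenius operator of a piecewise expanding
map, satisfying the assumptions of Section~\ref{sec:setting}, and $i$ is the
integral. The $C_k$ are only required to bound the matrix powers on $\U_h^0$, as
they do in a computation. Both schemes have $K=\frac12$
\cite[Sections~6 and~7]{GMNP}.

\subsection{The Ulam projection}
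Here $\norm{\cdot}$ is the $L^1$ norm, $\norm{\cdot}_s=\Var$, and $P$ averages
over the cells of a grid. Since $P$ preserves $i$, case (a) applies, and (I),
(II), (III) hold as printed.

Formula \eqref{eq:exact} gives more. We have $D=I-P$ and $GD=PL(I-P)$, so that,
with $S=\sum_kC_k$,
\[
\norm{u-u_h}_{L^1}\le\tfrac12(1+S)\,h\Var(u)+S\varepsilon .
\]
In (I) the coefficient of $h\Var(u)$ is $2S$, which is almost four times larger
when $S$ is large.

\subsection{The piecewise linear projection}
Here $\norm{\cdot}$ is the supremum norm, $\norm{\cdot}_s$ is the Lipschitz
constant, and $P$ interpolates at the nodes of a grid. This projection does not
preserve $i$, but $L$ is positive and case (b) applies. So (I) holds as printed.

Part (III) holds with $\norm{L}$ in place of the printed $\norm{Q_{h_F}}$. We do
not claim the printed constant in this case, but the loss is at most $Bh_F$.
Indeed, \eqref{eq:Q} and \eqref{eq:Pi} for $P_F$ give
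\[
\norm{L}=\norm{L1}\le\norm{Q_{h_F}1}+2Kh_F\norm{L1}_s\le\norm{Q_{h_F}}+Bh_F .
\]

\section{An example in which the factor \texorpdfstring{$2$}{2} is needed}
\label{sec:example}

We show that under the axioms alone \eqref{eq:fixed} and \eqref{eq:cf} can fail
with $\Lambda=\kappa\norm{F}$, for any $\kappa<2$.

Let $t\ge1$, and cut $[0,1]$ into four intervals with lengths proportional to
$1,1,4t,1$. Let $\U_s=\U_w$ be the space of step functions
$f=(x_1,x_2,x_3,x_4)$ on these intervals, with the supremum norm. Set
\begin{gather*}
i(f)=x_1,\qquad Pf=(x_2,x_2,x_2,x_4),\qquad\norm{f}_s=\norm{f-Pf},\\
Lf=\bigl(x_1,\ x_2-tx_3+\tfrac12x_4,\ \tfrac12x_3,\ tx_3+\tfrac12x_4\bigr).
\end{gather*}
The operator $L$ is invertible, preserves $i$, and has $\norm{L}=t+\frac32$. It
does not increase the $L^1$ norm, which is proportional to
$\abs{x_1}+\abs{x_2}+4t\abs{x_3}+\abs{x_4}$. The constants $S_1,S_2,B,W,M$ exist
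because the dimension is finite. Both $P$, with $h=\frac12$, and $P_F=I$, with
$h_F=\frac14$, are compatible discretizations with $K=2$ and $E=4$. All the
assumptions of Section~\ref{sec:setting} thus hold, and $Q_{h_F}=L$.

The space $\U_h^0$ is spanned by $(0,0,0,1)$, which $PL$ sends to a constant.
Hence $Q=0$ on $\U_h^0$, and we take $C_0=1$ and $C_k=0$ for $k\ge1$. The
vectors
\[
u=(1,\tfrac12,0,0),\qquad u_h=(1,1,1,2t)
\]
satisfy $Lu=u$, $Qu_h=u_h$ and $i(u)=i(u_h)=1$. For $z=u-u_h$ we find
\[
z=-(0,\tfrac12,1,2t),\qquad Lz=-(0,\tfrac12,\tfrac12,2t),\qquad
\norm{u}_s=\norm{z}_s=\norm{Lz}_s=\tfrac12 .
\]
So \eqref{eq:fixed} with $\varepsilon=0$ reads
\begin{equation}\label{eq:test}
2t\le1+\Lambda .
\end{equation}
Next take $m=2$ and $f=L^{-1}z$, which has $i(f)=0$. Then $Q^2f=0$ and
$F^2f=Lz$, so \eqref{eq:cf} also reduces to \eqref{eq:test}.

For $t=3$ the printed value $\Lambda=\norm{L}=\frac92$ violates
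\eqref{eq:test}. For any $\kappa<2$, the value $\Lambda=\kappa(t+\frac32)$
violates it when $t$ is large.

\section{Final remarks}\label{sec:final}

Theorems~\ref{th:fixed} and~\ref{th:cf} are the identity \eqref{eq:key} read
along a fixed point and along an orbit. Their proofs use neither the
Lasota--Yorke inequality nor the $L^1$ norm, which enter only in
Theorem~\ref{th:small} and Corollary~\ref{cor:cf}. Completeness and the compact
embedding are never used.

In the example of Section~\ref{sec:example} the operator is not positive and $i$
is not the Lebesgue integral. The example therefore concerns the axioms, and it
does not contradict any of the computations reported in \cite{GMNP}.

\end{document}
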